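\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\mathbf s}
\newcommand{\bc}{\mathbf c}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Time-Optimal Motion Planning for Discs Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether a team of unit discs, moving in the plane with speed at most one, can reach prescribed targets within a given time. The number of discs, the targets and the obstacles can be fixed once and for all, with obstacles bounded by segments and circular arcs. Only the rational starting positions and the deadline vary. Without the deadline, the question has been known to be decidable since the work of Schwartz and Sharir. We also obtain instances in which every fastest motion oscillates infinitely often.
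\end{abstract}

\maketitle

\subsection*{Significance statement}
A basic theorem of robotics says that one can always decide whether a collection of robots can reach its destination. We show that asking them to arrive on time can make the question algorithmically unsolvable. This happens for identical round robots with no inertia, friction or steering constraint, in a static and perfectly known environment. The general solution of the piano movers' problem therefore has no exact time-optimal counterpart.

\section{Introduction}

Moving several bodies to prescribed places without collisions is one of the founding problems of algorithmic robotics, and equal discs in the plane are its standard model. Schwartz and Sharir showed that the existence of a motion is decidable, because it is a question about the connected components of a semialgebraic set \cite{SS2,SS3}. For a fixed number of robots it can be answered in polynomial time \cite{Canny}. When the number of robots is part of the input the problem is PSPACE-hard \cite{HSS}, even for unit discs \cite{Reconf}.

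In applications one also wants the motion to be fast. Each robot is given a maximal speed, and one minimizes the \emph{makespan}, the time at which the last robot arrives. Optimal motions are much less well understood than feasible ones. For one point among circular obstacles, exact shortest paths can be computed with the help of transcendence theory \cite{CCKPY}. For two discs in the empty plane, the least total length is attained by paths made of at most six segments and circular arcs \cite{KL}, and Abrahamsen and Halperin asked for a corresponding description for the makespan \cite{AH}. Minimizing the makespan is NP-hard for two squares \cite{ABHSS}. Recent work gives exact algorithms in certain polyhedral settings \cite{BGKRW} and approximation schemes for polygonal instances \cite{BLSX}.

This leaves a basic question: can the minimum makespan of a team of discs be determined exactly by any algorithm? Demaine, Fekete, Keldenich, Meijer and Scheffer proved NP-hardness on grids. For the continuous problem, already without obstacles, they observed that the unknown structure of optimal trajectories puts membership in NP in doubt \cite[Section 10]{DFKMS}. To our knowledge, no exact algorithm of any running time has been found, and all published lower bounds leave room for one. Undecidability is known for richer models of planning, such as mechanisms with friction \cite{RS} and systems with general semialgebraic constraints on their actions \cite{VR}. \emph{We prove that, for discs among obstacles, a speed limit and a deadline are enough.}

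The proof has two parts. First, we show that chains of touching discs can impose any polynomial inequality without constant or linear term on the small displacements of a few chosen discs, up to an error of arbitrarily high order. This is a local analogue of Kempe's universality theorem for linkages \cite{KM}, for parts that can push but cannot pull. The use of Taylor expansions to extract approximate arithmetic from curved constraints also appears in \cite{MS}. Second, we show that the speed limit provides memory. A disc confined to a suitable moving wavefront must follow one of its rays, and so it remembers the label of that ray. Carrying data in the choice of a ray from a beam is a known device in optical and billiard computers \cite{RTY,MR}. In our setting the discs steer freely, and it is the speed limit that keeps them on their rays. Two groups of discs take turns to remember the state of a counter machine, whose steps are performed in geometrically shrinking time intervals, as in the Zeno constructions of \cite{AM}.

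The result concerns exact deadlines. The number of discs is fixed but very large, and the proof needs circular arcs among the obstacle boundaries.

\medskip
\noindent\textbf{Outline.}
Section 2 fixes the models of motion and of computation. Section 3 states and proves the main theorem. Section 4 treats variants of the planning problem, and Section 5 lists what remains open. A lemma on compositions of germs is proved in the Appendix.

\section{Preliminaries}

\subsection{Coordinated motion of discs}
A \emph{rational obstacle} is a closed Jordan region in $\R^2$ whose boundary consists of finitely many segments and arcs, lying on lines and circles with rational equations. Fix finitely many rational obstacles. A configuration $(z_1,\dots,z_K)\in\R^{2K}$ is \emph{legal} if the open unit discs centred at the points $z_j$ are disjoint from each other and from the obstacles. The legal configurations form a closed semialgebraic set defined over $\Q$.

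\begin{definition}
A \emph{motion} of duration $T$ is a path of legal configurations, defined on $[0,T]$, along which every centre $z_j$ is $1$-Lipschitz for the Euclidean norm. The \emph{minimum makespan} $\mu(\bs,\bc)$ is the infimum of the durations of motions from $\bs$ to $\bc$.
\end{definition}

By the Arzel\`a--Ascoli theorem, the infimum is attained when it is finite. Recall that a set is $\Pi^0_1$ if its complement is recursively enumerable.

\begin{lemma}\label{lem:upper}
For rational $\bs$, $\bc$ and $T$, the condition $\mu(\bs,\bc)\le T$ is $\Pi^0_1$.
\end{lemma}

\begin{proof}
The condition holds if and only if, for every $n\geq 1$, there is a sequence of $n+1$ legal configurations from $\bs$ to $\bc$ in which each centre moves by at most $T/n$ per step. Indeed, the linear interpolations of such sequences have a uniformly convergent subsequence, and the limit is a motion because legality is a closed condition. For each $n$, the existence of the sequence is decidable by Tarski's decision procedure for the real field \cite{Tarski}.
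\end{proof}

\subsection{Counter machines}
A \emph{state} of a two-counter machine is a triple $m=(m_1,m_2,m_3)\in\N^3$, where $\N$ includes $0$. Here $m_1$ is an instruction number and $m_2,m_3$ are the counters. A \emph{rule} is a triple $R=(q,Z,v)$ with $q\in\N$, $Z\subseteq\{2,3\}$ and $v\in\Z\times\{-1,0,1\}^2$. It \emph{applies} to $m$ if
\[
m_1=q,\qquad m_j=0\ \text{ for } j\in Z,\qquad m+v\in\N^3,
\]
and it then leads to $m+v$. A machine is a finite set of rules. A \emph{run} is a sequence of states, each obtained from the previous one by a rule.

An increment instruction is one rule, an instruction ``test for zero, otherwise decrement'' is a pair of rules, and a halting instruction has no rule. The universality of two-counter machines thus takes the following form.

\begin{theorem}[Minsky \cite{Minsky}]\label{thm:minsky}
There is a machine for which the set of states that start an infinite run is $\Pi^0_1$-complete.
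\end{theorem}

We fix such a machine for the rest of the paper.

\section{Undecidability of the minimum makespan}

We begin with the precise statement.

\begin{theorem}\label{thm:main}
There are an integer $K$, a finite family of disjoint rational obstacles and a legal configuration $\bc\in\Q^{2K}$ of $K$ unit discs with the following property. From every state $m\in\N^3$ one can compute a legal configuration $\bs\in\Q^{2K}$ and a rational number $T>0$ such that:
\begin{enumerate}
\item $T\le\mu(\bs,\bc)<\infty$;
\item $\mu(\bs,\bc)=T$ if and only if $m$ starts an infinite run;
\item in every motion of duration $T$ from $\bs$ to $\bc$, the centre of one specified disc passes infinitely often from one side of a fixed line to the other.
\end{enumerate}
\end{theorem}

The deadline $T$ will be small, so the whole motion takes place near $\bc$. Twenty-six of the discs carry the computation. One of them starts at distance $T$ from its target and has to travel straight at full speed, like the auxiliary robots in \cite{DFKMS}. Its position displays the remaining time $r$. The discs that do not carry the computation form a mechanism, which forces certain polynomial equations to hold up to an error $r^N$. These equations, together with the speed limit, force one step of the machine each time $r$ is divided by $10^4$. The deadline can then be met only if the machine never stops.

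\subsection{Polynomial constraints from touching discs}
We use two kinds of obstacle. Consider a unit disc centred at $o\in\Q^2$ and a rational unit vector $\nu$. Take a small rational square centred at $o+\nu$, with two sides parallel to $\nu$. A \emph{flat stop} with normal $\nu$ is the part of this square where $(z-o)\cdot\nu\ge1$. A \emph{curved stop} is the part where $|z-o+\nu|\ge2$. After a small displacement $d$, the disc avoids the stop if and only if
\begin{equation}\label{eq:stop}
-\nu\cdot d\ge0\quad\text{(flat)},\qquad\qquad 1-|d+\nu|\ge0\quad\text{(curved)}.
\end{equation}
Both expressions have linear part $-\nu\cdot d$.

Let $e_1,e_2$ be the standard basis and put $w=(3/5,4/5)$. A \emph{diagram} is a finite directed graph embedded in the plane, with rational vertices and straight edges, whose vertices are of the types in the following table. In it, $e$ and $e'$ are perpendicular vectors among $\pm e_1,\pm e_2$, and $\alpha,\beta$ are positive rationals with $\alpha^2+\beta^2=1$. These data may depend on the vertex.
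\[
\begin{array}{l|c|c|l}
\text{type}&\text{incoming directions}&\text{outgoing directions}&\text{stop and its normal}\\ \hline
\text{source}&\text{none}&\pm e_1,\ \pm e_2&\text{none}\\
\text{turn}&e&e'&\text{flat or curved, }\alpha e-\beta e'\\
\text{fork}&e&e,\ e'&\text{flat, }\alpha e-\beta e'\\
\text{crossing}&e,\ e'&e,\ e'&\text{none}\\
\text{junction}&e_1,\ e_2&w&\text{none}\\
\text{elbow}&w&e_1&\text{flat, }e_2\\
\text{sink}&e_1&\text{none}&\text{flat, }e_1
\end{array}
\]
We call $\alpha/\beta$ the \emph{gain} of a turn or fork. We require that there be exactly one sink, and no directed cycle that goes straight through each of its crossings. Thus every directed path that goes straight through crossings can be continued in the same manner to the sink.

A diagram defines a \emph{mechanism} as follows. Dilate it by a large integer so that all edge lengths are even integers, at least $6$. Place a unit disc at every vertex, and further discs along every edge at spacing $2$. Edges with a common vertex make an angle of at least $\pi/2$. So, for a large dilation, no discs overlap and only consecutive discs on an edge touch.

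The discs in the interior of the edges, and the disc at the sink, are called \emph{sliders}. Each slider receives two flat stops with opposite normals perpendicular to its edge. Its small legal displacements are therefore multiples of the edge direction, and we regard them as real numbers. The discs at the vertices receive the stops listed in the table. No stop is placed at a point of contact of two discs. We can therefore take the stops so small that they are pairwise disjoint and each touches only its own disc. Call the resulting legal configuration $\bc$.

Suppose there are $n$ sources, and let $p\in\R^{2n}$ list their displacements from $\bc$. For two consecutive discs on an edge of direction $e$, with displacements $d$ and then $d'$, define their \emph{gap} to be
\[
|2e+d'-d|-2=e\cdot(d'-d)+O(|d'-d|^2).
\]
The expressions \eqref{eq:stop} for the stops at turns, forks and elbows are also called gaps. Let $g$ be the vector of all gaps. A configuration near $\bc$ is legal exactly when the sliders lie on their lines, $g\ge0$, and the displacement of the sink is at most $0$. From now on we keep the sliders on their lines.

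\begin{lemma}\label{lem:coordinates}
The pair $(p,g)$ is a system of analytic coordinates near $\bc$, in which all displacements have rational Taylor coefficients. The displacement $\Theta(p,g)$ of the sink has a positive partial derivative with respect to every gap.
\end{lemma}

\begin{proof}
Each slider has one coordinate and one gap behind it. Each vertex other than a source or the sink has two coordinates and two gaps $g',g''$. These are the gaps on its two incoming edges, or the gap on its one incoming edge followed by the gap at its stop.

Linearize at $\bc$. The displacement of a slider is the gap behind it plus the component, along the edge, of the displacement of its predecessor. If $u,u'$ are the displacements of the sliders preceding a vertex, its displacement $d$ is uniquely determined, and satisfies
\[
\begin{array}{lll}
\text{turn or fork:}& d\cdot e=u+g',& d\cdot e'=(\alpha(u+g')+g'')/\beta,\\[2pt]
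\text{crossing:}& d\cdot e=u+g',& d\cdot e'=u'+g'',\\[2pt]
\text{junction:}& d\cdot w=\tfrac35(u+g')+\tfrac45(u'+g''),&\\[2pt]
\text{elbow:}& d\cdot e_1=\tfrac53(u+g')+\tfrac43g''.&
\end{array}
\]
The two components at a crossing are independent. By the absence of cycles, the linearized system can be solved successively and has a unique solution for each $(p,g)$. The inverse function theorem gives the first assertion, since the gaps have rational Taylor coefficients.

Each gap enters the displacement of some slider with a positive coefficient. All the coefficients that carry it from there to the sink are positive. This proves the second assertion at $\bc$, and hence nearby.
\end{proof}

Configurations with $g=0$ are called \emph{tight}, and $\Theta(p):=\Theta(p,0)$ is the \emph{response} of the mechanism. By Lemma~\ref{lem:coordinates},
\begin{equation}\label{eq:response}
\text{every legal configuration near $\bc$ satisfies }\Theta(p)\le\Theta(p,g)\le0 .
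\end{equation}
In a tight configuration all sliders on an edge have the same displacement. Further dilation of the diagram therefore does not change the response.

Turns and crossings distort the displacements that they transmit. Rather than compute these distortions, we will cancel them order by order. At a tight turn, the displacement of the outgoing sliders is an analytic function $f(u)$ of the displacement $u$ of the incoming ones. This \emph{turn germ} has rational Taylor coefficients, with $f(0)=0$ and $f'(0)=\alpha/\beta$. It is the same for a left turn and for its mirror image. Let $\Gamma$ be the set of compositions $f_{2l}\circ\dots\circ f_1$ of turn germs, with $l\ge1$, such that
\[
f_1'(0)\cdots f_j'(0)\le1\quad\text{for all }j,\qquad f_1'(0)\cdots f_{2l}'(0)=1 .
\]

\begin{lemma}\label{lem:germs}
For every $k\ge2$ and $c\in\Q$, some $f\in\Gamma$ satisfies $f(u)=u+cu^k+O(u^{k+1})$.
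\end{lemma}

The proof is in the Appendix. Below, $|p|_\infty$ denotes the largest absolute value of a Cartesian coordinate of $p$.

\begin{proposition}\label{prop:mechanism}
Let $G$ be a polynomial on $\R^{2n}$ with rational coefficients and no constant or linear term, and let $M\ge2$. There is a mechanism with $n$ sources such that:
\begin{enumerate}
\item[(a)] $\Theta(p)=G(p)+O(|p|^{M+1})$;
\item[(b)] in tight configurations, the linear part of the displacement of every disc other than a source has norm at most $\frac{11}{10}|p|_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first build a mechanism that is correct to first order, using only flat stops. Let each edge leaving a source end at a turn of small gain $\lambda$. Give all other turns and forks the gain $3/4$ if their incoming edge is horizontal, and $4/3$ if it is vertical.

Beyond the first turns, define the \emph{signal} of a horizontal edge to be the linear part of the tight displacement of its sliders, divided by $\lambda$. For a vertical edge, multiply this quantity by $4/3$. The signals leaving the first turns are $\pm X_1,\dots,\pm X_{2n}$, where each $X_j$ is a Cartesian coordinate of $p$ multiplied by $1$ or $4/3$. By the formulas in the proof of Lemma~\ref{lem:coordinates}, later turns and crossings preserve signals, forks duplicate them, and a junction followed by an elbow adds two signals.

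Take a finite acyclic network of duplications and additions that produces the signals $\ell_I$ and $-\ell_I$, where
\[
\ell_I=\sum_j I_jX_j,\qquad I\in\{0,\dots,M\}^{2n}\setminus\{0\},
\]
and then sends the sum of all of them to the sink. To draw it, place the gates in disjoint small boxes and join them by rational axis-parallel paths in general position. Put a turn at each bend and a crossing at each intersection. The signal at the sink is zero, so $\Theta=G+O(|p|^2)$.

The signals do not depend on $\lambda$. The sliders before the first turns have linearized displacement at most $|p|_\infty$, and the discs at these turns at most $\sqrt{1+\lambda^2}\,|p|_\infty$. Fix $\lambda$ so small that $\sqrt{1+\lambda^2}\le11/10$ and all later discs have linearized displacement at most $|p|_\infty/2$.

Now suppose that $\Theta=G+O(|p|^k)$, where $2\le k\le M$. Choose $I$ and $c\in\Q$. Apply Lemma~\ref{lem:germs} twice, with coefficients $c$ and $0$. In a small box around the midpoint of an edge carrying $\ell_I$, lay out the turns of the first germ as a staircase leading away from the edge, and those of the second as a staircase leading back. Replace the middle of the edge by this detour, and dilate. The detour transmits the germ $\varphi(u)=u+cu^k+O(u^{k+1})$.

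Since $\varphi'(0)=1$, the linearized displacements outside the detour are unchanged. Inside it they are at most $\sqrt2\,|p|_\infty/2$, by the condition on partial products in the definition of $\Gamma$. So (b) is preserved. Outside the detour, a tight configuration of the new mechanism has the displacements of a configuration of the old one with a single nonzero gap. This gap lies between two sliders of the chosen edge and equals $\varphi(u)-u$, where $u$ is the displacement entering the detour. By Lemma~\ref{lem:coordinates}, the new response is
\[
\Theta(p)+\omega c\,\ell_I(p)^k+O(|p|^{k+1}),
\]
where $\omega$ is a positive rational number independent of $c$. The part of the edge before the detour still carries $\ell_I$ and can be used again.

The powers $\ell_I^k$ span the rational forms of degree $k$. Indeed, if a linear functional $\Lambda$ vanishes on them, then $I\mapsto\Lambda(\ell_I^k)$ is a polynomial of degree at most $M$ that vanishes on $\{0,\dots,M\}^{2n}$. It is therefore zero, and $\Lambda$ vanishes on all monomials. Hence finitely many detours give $\Theta=G+O(|p|^{k+1})$. Induction on $k$ proves (a).
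\end{proof}

\subsection{The speed limit as a memory}
We parametrize motions by the remaining time $r=T-t$. We write the displacement of a source as $xw+yw^\perp$, where $w^\perp=(-4/5,3/5)$. To a disc with coordinates $(x,y)$ at remaining time $r$ we associate the cubic polynomial
\[
E_r(\rho)=(r+x)\rho^2-2y\rho+(r-x)-\rho^3 .
\]
In terms of the unit vector $\zeta(\rho)=(1-\rho^2,2\rho)/(1+\rho^2)$, we have
\[
E_r(\rho)+\rho^3=(1+\rho^2)\bigl(r-\zeta(\rho)\cdot(x,y)\bigr).
\]
The vectors $\zeta(\rho)$ are dense in the unit circle. So, for positions $(x,y)$ and $(x',y')$ at remaining times $r\ge r'$,
\begin{equation}\label{eq:order}
|(x,y)-(x',y')|\le r-r'\quad\Longleftrightarrow\quad E_{r'}(\rho)\le E_r(\rho)\ \text{ for all }\rho\in\R .
\end{equation}

We say that the disc \emph{holds} the label $\rho$ if $\rho$ is a double root of $E_r$. Solving the two linear equations $E_r(\rho)=\partial_\rho E_r(\rho)=0$ shows that this happens at exactly one position,
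\begin{equation}\label{eq:hold}
h(\rho,r)=r\,\zeta(\rho)+\Bigl(\frac{2\rho^3}{1+\rho^2},\ \frac{2\rho^4}{1+\rho^2}-\frac{3\rho^2}{2}\Bigr).
\end{equation}
For fixed $\rho$ this is a straight ray, traversed at unit speed. The next lemma says that a disc cannot pass from one such ray to another while the labels are small compared with the remaining time.

\begin{lemma}\label{lem:memory}
Let a disc move with speed at most one and reach the origin at $r=0$. Let $0<r'\le r\le1/8$ and $|\rho|,|\rho'|\le r'/4$. Suppose that $|E_r(\rho)|$, $|E_{r'}(\rho')|$ and $|\partial_\rho E_{r'}(\rho')|$ are at most $\delta\le r'^2$. Then $(\rho-\rho')^2\le3\delta/r'$.
\end{lemma}

\begin{proof}
The position at $r'$ satisfies $|x'|,|y'|\le r'$. From $E_{r'}(\rho')\le\delta$ we get
\[
r'-x'\le\delta+2|y'\rho'|+|\rho'|^3\le2r'^2\le r'/4 .
\]
Hence $r'+x'-2\rho'-\rho\ge r'$. By \eqref{eq:order} and Taylor's formula,
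\begin{align*}
\delta\ge E_{r'}(\rho)&=E_{r'}(\rho')+\partial_\rho E_{r'}(\rho')(\rho-\rho')+(r'+x'-2\rho'-\rho)(\rho-\rho')^2\\
&\ge-2\delta+r'(\rho-\rho')^2.\qedhere
\end{align*}
\end{proof}

After a long enough interval, however, the disc can hold a new label. Put $\eps=10^{-4}$.

\begin{lemma}\label{lem:reset}
Let $0<\sigma\le1/2$, $\rho\in[\sigma,2\sigma]$ and $r=30\sigma$. If $0<\rho'\le\eps\sigma$ and $0<r'\le120\eps\sigma$, then $|h(\rho,r)-h(\rho',r')|\le r-r'$.
\end{lemma}

\begin{proof}
At the position $h(\rho,r)$ we have, for all $\xi\in\R$,
\[
E_r(\xi)+\xi^3=\rho^3+3\rho^2(\xi-\rho)+V(\xi-\rho)^2,\qquad V=\frac{2(r+\rho^3)}{1+\rho^2}\ge30\sigma .
\]
Write $\xi=\sigma s$ and $\rho=\sigma a$, so that $1\le a\le2$, and put $d=s-a$. Then
\[
\frac{E_r(\xi)+\xi^3}{\sigma^3}\ge\frac{a^3}2+\frac a2(a+3d)^2+\Bigl(30-\frac{9a}2\Bigr)d^2\ge\frac12+21d^2\ge\frac{1+s^2}{18},
\]
because $1+s^2\le9+2d^2$. At the position $h(\rho',r')$ the corresponding coefficient satisfies $V'\le250\eps\sigma$, and so
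\[
\frac{E_{r'}(\xi)+\xi^3}{\sigma^3}\le3\eps^2|s|+500\eps(1+s^2)\le501\eps(1+s^2).
\]
Since $501\eps<1/18$, the claim follows from \eqref{eq:order}.
\end{proof}

\subsection{Machine steps as polynomial equations}
We use $26$ sources. One is the \emph{clock}, whose $x$-coordinate is denoted by $r$. Eight are \emph{memory discs}, indexed by a \emph{bank} $i\in\{0,1\}$ and by $j\in\{0,1,2,3\}$; their cubics are denoted by $E^{ij}_r$. The other $17$ are \emph{registers}. The value of a register is its $x$-coordinate divided by $r$. These values are named $a^i_j$, $b^i_j$ and $\psi$.

The vector $a^i=(a^i_0,\dots,a^i_3)$ is the \emph{content} of bank $i$, and the numbers $\rho^i_j=a^i_0+a^i_j$ are its \emph{labels}. The content is a linear function of the labels. Bank $i$ is \emph{active} when $(-1)^i\psi\ge0$. Following a common practice for hybrid automata \cite{HKPV}, we encode integers by powers of two:
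\[
A(\sigma,m)=\sigma\,(1,2^{-m_1},2^{-m_2},2^{-m_3}),\qquad \sigma>0,\ m\in\Z^3 .
\]
For a rule $R=(q,Z,v)$, put $v_0=0$ and
\[
Q_R(a,a')=\sum_{j=0}^3(a'_j-\eps2^{-v_j}a_j)^2+(a_1-2^{-q}a_0)^2+\sum_{j\in Z}(a_j-a_0)^2 .
\]
Let $\mathcal P$ be the following finite family of polynomials, where $i\in\{0,1\}$:
\begin{gather}
(a^i_0)^2+(b^i_0)^2-r^2/400,\qquad (a^i_j)^2+(b^i_j)^2-2(a^i_0)^2\quad(1\le j\le3),\label{eq:P1}\\
(r+(-1)^i\psi)\,E^{ij}_r(\rho^i_j),\qquad (r+(-1)^i\psi)\,\partial_\rho E^{ij}_r(\rho^i_j)\quad(0\le j\le3),\label{eq:P2}\\
(r^2-\psi^2)\prod_RQ_R(a^0,a^1)\,Q_R(a^1,a^0).\label{eq:P3}
\end{gather}
The vanishing of \eqref{eq:P1} bounds the contents in terms of the remaining time. That of \eqref{eq:P2} makes an active bank hold its labels. That of \eqref{eq:P3} relates the two contents by a rule whenever the active bank changes.

Let $L$ be twice the number of rules, and put $N=10L+2$. Given a state $m$, set
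\[
T=T_0\,2^{-\max_jm_j},\qquad r_n=\eps^nT,\qquad\sigma_n=r_{n+1}/10,
\]
where $T_0$ is a small positive rational constant. Neither $T_0$ nor the constants implied by $O(\cdot)$ will depend on $m$ or $n$.

Define an initial position $p_0$ of the sources as follows. The clock and the registers have $y=0$, and
\[
r=\psi=T,\qquad a^0=A(\sigma_0,m),\qquad a^1=A(T/30,0).
\]
The $b^i_j$ are the positive numbers that make \eqref{eq:P1} vanish, and the memory discs are at $h(\rho^i_j,T)$. All polynomials in $\mathcal P$ vanish at $p_0$. The sources have rational positions, except possibly for the eight registers $b^i_j$.

\begin{lemma}\label{lem:complete}
Suppose that $m$ starts an infinite run. Then there is a Lipschitz path $p(r)$, $0\le r\le T$, with $p(T)=p_0$ and $p(0)=0$, along which all polynomials in $\mathcal P$ vanish for $r>0$. The derivative with respect to $r$ is $w$ for the clock and $O(r)$ for the registers. For the memory discs it is $w+O(r)$ and has norm at most one.
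\end{lemma}

\begin{proof}
Let $m^{(0)}=m,m^{(1)},\dots$ be the run. The clock and the registers keep $y=0$. On the interval $J_n=[3r_{n+1},4r_n]\cap(0,T]$, give bank $n\bmod2$ the content $A(\sigma_n,m^{(n)})$, and place its memory discs at the positions $h(\rho^i_j,r)$. Between $J_n$ and $J_{n+2}$, interpolate its content and the positions of its memory discs linearly in $r$. Do the same for bank $1$ between $r=T$ and $J_1$. Put $\psi=(-1)^nr$ on $[4r_{n+1},3r_n]\cap(0,T]$, and interpolate $\psi$ linearly on the overlaps $J_n\cap J_{n+1}$.

At all times $0<a^i_j\le a^i_0\le r/30$. On this cone, the positive solutions $b^i_j$ of \eqref{eq:P1} have bounded gradients as functions of $(r,a^i)$; we use them as the remaining register values. The factor $r+(-1)^i\psi$ vanishes whenever bank $i$ is being interpolated, so \eqref{eq:P2} vanishes throughout. The factor $r^2-\psi^2$ vanishes outside the overlaps, and on each overlap one of the factors $Q_R$ vanishes. So \eqref{eq:P3} vanishes too.

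Register values are $O(r)$ and have bounded derivatives. Register positions, being $r$ times these values, have derivative $O(r)$. A memory disc has unit speed while it holds a label. During an interpolation it has speed at most one by Lemma~\ref{lem:reset}, applied with $\sigma=\sigma_n$, or with $\sigma=T/30$ for the initial interpolation. Finally, for $|\rho|\le r$ we have $\zeta(\rho)=(1,0)+O(r)$ and $h(\rho,r)=(r,0)+O(r^2)$. This gives the derivative $w+O(r)$ in both cases, since the endpoints of each interpolation interval have ratio between $2$ and $1/\eps$.
\end{proof}

The converse must allow for errors in the equations.

\begin{lemma}\label{lem:sound}
Consider a continuous path of the sources, parametrized by the clock coordinate $r\in[0,T]$ and ending at $p=0$, along which the memory discs have speed at most one. Suppose that $|P|\le r^N$ for all $P\in\mathcal P$ and $r>0$, and that $\psi>0$ and $a^0=A(\sigma_0,m)$ at $r=T$. If $T_0$ is small enough, then $m$ starts an infinite run, and $(-1)^n\psi(r_n)>0$ for all $n$.
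\end{lemma}

\begin{proof}
By \eqref{eq:P1}, both contents satisfy
\begin{equation}\label{eq:bounds}
|a_0|\le r/20+r^{N/2},\qquad |a_j|\le\sqrt2\,|a_0|+r^{N/2}.
\end{equation}
In particular, all labels have absolute value at most $r/4$. For an active bank, \eqref{eq:P2} shows that the cubics and their derivatives have absolute value at most $r^{N-1}$ at the labels. Lemma~\ref{lem:memory} with $\delta=r_n^{N-1}$ gives the following statement.
\begin{itemize}
\item[$(*)$] Let $r_{n+1}\le r'\le r\le r_n$. If a bank is active at $r$ and at $r'$, and its labels at $r$ have absolute value at most $r_{n+1}/4$, then its contents at $r$ and $r'$ differ by $O(r_n^5)$.
\end{itemize}

Call two positive vectors \emph{$\theta$-close} if the logarithms of corresponding entries differ by at most $\theta$. Put $\theta_n=\sum_{l<n}r_l^2$, which we may assume to be less than $1/100$. We construct a run $m^{(0)}=m,\dots,m^{(n)}$ by induction, so that $(-1)^n\psi(r_n)>0$ and the content of bank $i=n\bmod2$ at $r_n$ is $\theta_n$-close to $A_n=A(\sigma_n,m^{(n)})$. The case $n=0$ is the hypothesis.

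Assume the statement for $n$. Counters grow by at most one per step, and the rules produce only finitely many instruction numbers. For small $T_0$ we therefore have $2^{-m^{(n)}_j}\ge2^{-n}T\ge r_n$. So the entries of $A_n$ are at least $\eps r_n^2/10$, and an absolute error $O(r_n^5)$ in them is a relative error $O(r_n^3)$.

Let $r_*$ be the least $r\in[r_{n+1},r_n]$ at which bank $i$ is active. Let $a$ and $a'$ be the contents of banks $i$ and $1-i$ at $r_*$. At $r_n$ the labels of bank $i$ are positive and at most $2\sigma_n\exp(\theta_n)\le r_{n+1}/4$. By $(*)$, the vector $a$ is $(\theta_n+O(r_n^3))$-close to $A_n$. The first bound in \eqref{eq:bounds} now gives $r_*\ge18\sigma_n>r_{n+1}$. It follows that $\psi(r_*)=0$, that bank $1-i$ is active on $[r_{n+1},r_*]$, and that $(-1)^{n+1}\psi(r_{n+1})>0$.

By \eqref{eq:P3}, the product of the $L$ factors $Q_R$ at $r_*$ is at most $r_*^{10L}$. So one of them is at most $r_n^{10}$. It cannot be of the form $Q_R(a',a)$. In that case we would have $a'_0=a_0/\eps+O(r_n^5)\ge0.09\,r_n$, contradicting \eqref{eq:bounds}. Hence
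\[
Q_R(a,a')\le r_n^{10}\quad\text{for some rule }R=(q,Z,v).
\]

In particular $a_1/a_0=2^{-q}+O(r_n^4)$, and $a_j/a_0=1+O(r_n^4)$ for $j\in Z$. On the other hand, $a_j/a_0$ is within a factor $1.05$ of $2^{-m^{(n)}_j}$. Thus $m^{(n)}_1=q$, and $m^{(n)}_j=0$ for $j\in Z$. Put $m^{(n+1)}=m^{(n)}+v$. The first sum in $Q_R$ shows that $a'$ is $(\theta_n+O(r_n^3))$-close to $A(\sigma_{n+1},m^{(n+1)})$. A negative entry $m^{(n+1)}_j$ would give $a'_j\ge1.9\,a'_0$, contradicting the second bound in \eqref{eq:bounds}. So $R$ applies to $m^{(n)}$.

Finally, the labels of bank $1-i$ at $r_*$ are positive and at most $3\sigma_{n+1}\le r_{n+1}/4$. By $(*)$, its content at $r_{n+1}$ is still $(\theta_n+O(r_n^3))$-close to $A_{n+1}$. For small $T_0$ this error is at most $\theta_n+r_n^2=\theta_{n+1}$, which completes the induction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
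Let $D$ be the total degree of $\sum_{P\in\mathcal P}P^2$, put $M=D+2N$, and let
\[
G=r^D\Bigl(\sum_{P\in\mathcal P}P^2-\tfrac12r^{2N}\Bigr).
\]
The factor $r^D$ clears the denominators of the register values. So $G$ is a rational polynomial in $p\in\R^{52}$ whose monomials have degree at least $D\ge2$. Take the discs, the obstacles and the target $\bc$ from Proposition~\ref{prop:mechanism}. They do not depend on $m$.

Suppose that $r>0$ is small and every source has displacement at most $2r$. Then $|\Theta(p)-G(p)|\le r^M/4$, and therefore
\begin{align}
\Theta(p)\le0\ &\Longrightarrow\ |P|\le r^N\text{ for all }P\in\mathcal P,\label{eq:imp1}\\
P=0\text{ for all }P\in\mathcal P\ &\Longrightarrow\ \Theta(p)\le-r^M/4.\label{eq:imp2}
\end{align}
We fix $T_0$ small enough for these implications, for Lemma~\ref{lem:sound}, and for the estimates below.

\emph{The starting configuration.} Fix a rational ball about $\bc$ inside the chart of Lemma~\ref{lem:coordinates}. Choose in it a rational configuration $\bs$, with coordinates $(p_1,g_1)$, such that $p_1$ differs from $p_0$ only in the positions of the registers $b^i_j$, and
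\[
g_1>0,\qquad|p_1-p_0|+|g_1|<T^{M+1}.
\]
These conditions define a nonempty open subset of a rational affine space. Hence $\bs$ exists, and it can be found by enumeration and comparison of algebraic numbers. By \eqref{eq:imp2}, we have $\Theta(p,g)\le-T^M/4+O(T^{M+1})<0$ on the segment from $(p_1,g_1)$ to $(p_0,0)$. So this whole segment, including $\bs$, is legal.

The clock starts at distance $T$ from its target, so $\mu(\bs,\bc)\ge T$. To see that $\mu(\bs,\bc)$ is finite, follow the segment to $(p_0,0)$. Then multiply $r$ and all register values by a common factor decreasing from $1$ to $0$, keeping the memory discs at $h(\rho^i_j,r)$ and the configuration tight. All polynomials in $\mathcal P$ remain zero. By \eqref{eq:imp2} this is a legal Lipschitz path to $\bc$, and it becomes a motion when traversed slowly. This proves (1).

\emph{From a run to a motion.} Suppose that $m$ starts an infinite run, and let $p(r)$ be the path from Lemma~\ref{lem:complete}. Put $\chi(t)=\max(0,1-2t/T)$, and consider the path with coordinates
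\[
\bigl(p(T-t)+\chi(t)(p_1-p_0),\ \chi(t)g_1\bigr),\qquad0\le t\le T .
\]
It joins $\bs$ to $\bc$. It is legal by \eqref{eq:imp2}, because the correction has size $O(T^{M+1})$ and is present only while $r\ge T/2$.

The clock and the memory discs have speed at most one, and the registers have speed $O(T)$. Every Cartesian coordinate of a source changes at rate at most $4/5+O(T)$, and the gaps change at rate $O(T^M)$. The path stays within $O(T)$ of $\bc$. By Proposition~\ref{prop:mechanism}(b), every other disc has speed at most
\[
\tfrac{11}{10}\cdot\tfrac45+O(T)<1 .
\]
Hence $\mu(\bs,\bc)=T$.

\emph{From a motion to a run.} Suppose that $\mu(\bs,\bc)=T$, and consider any motion of duration $T$. The clock must move straight at unit speed, so its coordinate is $r=T-t$. At time $t$, every disc is within distance $r$ of its target. Thus \eqref{eq:response} and \eqref{eq:imp1} apply, and the hypotheses of Lemma~\ref{lem:sound} hold. That lemma provides an infinite run, which finishes the proof of (2). It also shows that the $x$-coordinate of the register $\psi$ alternates in sign at the times $T-r_n$. This is (3).
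\end{proof}

Combining Theorems~\ref{thm:minsky} and~\ref{thm:main} with Lemma~\ref{lem:upper} determines the complexity of the problem.

\begin{corollary}\label{cor:complete}
For a fixed number of unit discs, fixed rational obstacles and fixed rational targets, chosen as above, the set of rational pairs $(\bs,T)$ with $\mu(\bs,\bc)\le T$ is $\Pi^0_1$-complete. It remains undecidable under the promise that the targets are reachable.
\end{corollary}

Part (3) of the theorem excludes a general description of fastest motions by finitely many pieces.

\begin{corollary}
There is a rational instance that has a time-optimal motion, but in which no time-optimal motion is analytic on each of finitely many closed intervals covering $[0,T]$, or definable in an o-minimal expansion of the real field.
\end{corollary}

\begin{proof}
Take a state that starts an infinite run. A real function of either kind changes sign only finitely often, whereas the coordinate in Theorem~\ref{thm:main}(3) changes sign infinitely often.
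\end{proof}

Infinitely many switches in finite time have been familiar in optimal control since Fuller's example \cite{Fuller}. Here they are forced in a system whose velocities are controlled directly.

\section{Other Planning Models}

The undecidability in Corollary~\ref{cor:complete} persists under several common changes to the model.

In \emph{unlabelled} planning, any disc may occupy any target. In our instances each disc starts within $O(T)$ of its own target, and at distance at least $2-O(T)$ from the others. A motion of duration $T$ must therefore use the given assignment, and the unlabelled problem is undecidable too.

Some authors require trajectories to have one-sided derivatives everywhere \cite{DFKMS}. The motion that we construct from an infinite run is piecewise analytic on compact subintervals of $[0,T)$, and its velocities converge as $t\to T$. It thus meets this requirement, and the same reduction applies.

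The result also holds for unit balls in $\R^d$, for every $d\ge3$. Replace each obstacle by its product with $[-1,1]^{d-2}$, and add flat walls at $\pm1$ in each new coordinate. The centres are then confined to the original plane, where they obey the original constraints.

\section{Conclusions}

For discs among obstacles bounded by segments and circular arcs, reachability is decidable and reachability by a deadline is not. The contacts between discs supply arithmetic, and the speed limit supplies memory. Together they compress an arbitrarily long computation into the final instants of a fastest motion.

Our proof does not settle the case of polygonal obstacles, or that of no obstacles: curved stops provide one of the two signs needed in Lemma~\ref{lem:germs}. Nor does it apply to the total length travelled, since the auxiliary discs would contribute to that cost. It would also be interesting to find the least number of discs for which the makespan problem is undecidable.

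\section*{Appendix}

We prove Lemma~\ref{lem:germs}. We first compute turn germs to third order, and then obtain the higher orders from commutators.

The set $\Gamma$ is closed under composition. Traversing a turn backwards exchanges $\alpha$ and $\beta$, and replaces its germ $f$ by
\[
f^*(u)=-f^{-1}(-u).
\]
Reversing a chain of turns of total gain $1$ preserves the set of partial products of its gains. So $\Gamma$ is also closed under $f\mapsto f^*$.

For a germ $f(u)=c_1u+c_2u^2+c_3u^3+\cdots$ with $c_1\ne0$, put
\[
\mathcal N(f)=c_2/c_1,\qquad\mathcal S(f)=c_3/c_1-(c_2/c_1)^2 .
\]
The second quantity is one sixth of the Schwarzian derivative at $0$. Direct substitution gives
\begin{equation}\label{eq:chain}
\mathcal N(g\circ f)=\mathcal N(f)+c_1\mathcal N(g),\qquad\mathcal S(g\circ f)=\mathcal S(f)+c_1^2\mathcal S(g).
\end{equation}
If $f'(0)=1$, then $\mathcal N(f^*)=\mathcal N(f)$ and $\mathcal S(f^*)=-\mathcal S(f)$.

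Consider a tight turn. Put $\kappa=0$ if its stop is flat and $\kappa=1$ if it is curved. By \eqref{eq:stop}, the displacement $xe+ye'$ of the disc at the turn lies on a line or on a unit circle. In terms of arc length $s$,
\[
x=\beta s-\frac{\kappa\alpha}2s^2-\frac{\kappa\beta}6s^3+O(s^4),\qquad y=\alpha s+\frac{\kappa\beta}2s^2-\frac{\kappa\alpha}6s^3+O(s^4).
\]
The incoming and outgoing sliders have displacements
\begin{align*}
u&=x+2-\sqrt{4-y^2}=\beta s+\frac{\alpha^2-2\kappa\alpha}4s^2+\kappa\beta\Bigl(\frac\alpha4-\frac16\Bigr)s^3+O(s^4),\\
f(u)&=y-2+\sqrt{4-x^2}=\alpha s+\frac{2\kappa\beta-\beta^2}4s^2+\kappa\alpha\Bigl(\frac\beta4-\frac16\Bigr)s^3+O(s^4).
\end{align*}
By \eqref{eq:chain},
\begin{align}
\beta\,\mathcal N(f)&=\frac{2\kappa-\alpha^3-\beta^3}{4\alpha\beta},\label{eq:N}\\
\beta^2\mathcal S(f)&=\frac{\kappa(\beta-\alpha)}4-\frac{(2\kappa\beta-\beta^2)^2}{16\alpha^2}+\frac{(\alpha^2-2\kappa\alpha)^2}{16\beta^2}.\label{eq:S}
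\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:germs}]
Let $C_k$ be the set of $c\in\Q$ such that $\Gamma$ contains a germ $u+cu^k+O(u^{k+1})$. It is closed under addition. We prove that $C_k=\Q$ by induction on $k\ge2$. The set $\Gamma$ is nonempty, since it contains any turn of gain $3/4$ followed by a turn of gain $4/3$. Correcting one coefficient at a time, the induction hypothesis gives, for every $f\in\Gamma$, a germ $\tilde f\in\Gamma$ with $\tilde f\circ f=u+O(u^k)$.

We first show that $C_k$ contains numbers of both signs.

Let $k=2$. By \eqref{eq:N}, the quantity $\mathcal N$ is negative for flat turns and positive for curved turns. A turn of gain $3/4$ followed by one of gain $4/3$ therefore gives a negative element of $C_2$ if both are flat, and a positive one if both are curved.

Let $k=3$. For $(\alpha,\beta)=(3/5,4/5)$, the right side of \eqref{eq:S} is $-3367/57600$ when $\kappa=0$, and $-2367/57600$ when $\kappa=1$. Follow each of these two turns by the same turn of gain $4/3$. This gives two elements of $\Gamma$ with different values of $\mathcal S$, so some $f\in\Gamma$ has $\mathcal S(f)\ne0$. The germs $\tilde f\circ f$ and $\tilde f\circ f^*$ both have $\mathcal N=0$, and their values of $\mathcal S$ differ. Hence $C_3$ contains a nonzero number. Reversal gives its negative.

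Let $k\ge4$. Choose $f=u+u^2+O(u^3)$ and $g=u+u^{k-1}+O(u^k)$ in $\Gamma$. Work in the group of germs tangent to the identity, modulo $O(u^{k+1})$, and write composition as a product. The elements $u+cu^k$ are central in this group. Substitution gives $f\circ g-g\circ f=(3-k)u^k+O(u^{k+1})$. So the commutator $fgf^{-1}g^{-1}$ is the central element $u+(3-k)u^k$, and
\[
f^ng^nf^{-n}g^{-n}=u+(3-k)n^2u^k .
\]
The germs $\tilde f$ and $\tilde g$ differ from $f^{-1}$ and $g^{-1}$ by central elements. Therefore $f^ng^n\tilde f^n\tilde g^n$ and $g^nf^n\tilde g^n\tilde f^n$ give elements of $C_k$ equal to $(3-k)n^2+O(n)$ and $(k-3)n^2+O(n)$. For large $n$ these have opposite signs.

An additive subsemigroup of $\Q$ that contains both signs is a group. Indeed, two rationals $c,c'$ of opposite signs satisfy $lc+l'c'=0$ for some positive integers $l,l'$, and then $-c=(l-1)c+l'c'$. Thus $C_k$ is a nonzero subgroup of $\Q$.

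It remains to show that $C_k$ is divisible. Given an integer $l\ge1$, put
\[
\lambda=\frac{2l+1}{2l(l+1)}<1 .
\]
This fraction is in lowest terms. It is the gain of a turn germ $\tau$, because
\[
(2l+1)^2+(2l^2+2l)^2=(2l^2+2l+1)^2 .
\]
Since $\tau^*\circ\tau\in\Gamma$, there is $\phi\in\Gamma$ with $\phi\circ\tau^*\circ\tau=u+c_0u^k+O(u^{k+1})$, and then $c_0\in C_k$. If $f=u+cu^k+O(u^{k+1})$ belongs to $\Gamma$, so does
\[
\phi\circ\tau^*\circ f\circ\tau=u+(c_0+\lambda^{k-1}c)u^k+O(u^{k+1}).
\]
Hence $\lambda^{k-1}c\in C_k$. By B\'ezout's identity, the subgroup generated by $c$ and $\lambda^{k-1}c$ contains $c/(2l(l+1))^{k-1}$, and therefore also $c/l$. So $C_k$ is a nonzero divisible subgroup of $\Q$, which means that $C_k=\Q$.
\end{proof}

\end{document}
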